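# Synchronization reveals the concave hull of a network hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which topological scales of a hierarchical network are revealed by identical Kuramoto oscillators started from random phases, and at what times. Plot the fraction of links internal to a community against the logarithm of its size, one point per level. For large networks whose couplings fall steeply from level to level, we prove for the full nonlinear dynamics that the levels that appear are exactly the vertices of the concave hull of these points. The merging times are the inverse slopes of the hull. The other levels stay hidden, however large their spectral gaps. The first edge of the hull is proved without the steepness condition, and gives a sharp resolution limit: $q$ planted communities on $N$ nodes are revealed if the fraction of external links is below $\ln q/\ln N$, and hidden if it is above.

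---

Many complex networks consist of communities that are themselves grouped into larger ones. No single partition describes such a network, and one would like a process that displays the whole sequence of partitions. Arenas, Díaz-Guilera and Pérez-Vicente proposed synchronization for this purpose [1]. In their simulations, oscillators started from random phases formed clusters that followed the levels of the hierarchy. They explained this by linearizing about the synchronized state, where a Laplacian eigenvalue $\lambda$ sets a time scale $1/\lambda$ and spectral gaps separate the levels.

Later work has largely kept this picture. Sinha and Poria found numerically one time scale per level [2], and Timofeyev and Patania derived transient clustering from the linearized equations [3]. Nguyên, Lee and Stolz treated the clustering stage on block models in a Gaussian approximation [4]. Hierarchical mean-field theories exist for oscillators with distributed frequencies [5] or noise [6]. Global synchronization theorems [7,8] describe the final state only. Graph limit theorems [9] control finite times, whereas the escape from random phases takes a time of order $\ln N$, on which such approximations can fail [10]. To our knowledge, it has not been proved which levels the nonlinear dynamics reveals.

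In this letter we answer the question for large networks. The answer is decided near the incoherent state, where the levels compete to amplify their initial fluctuations. A level that loses this competition leaves no plateau.

We consider identical Kuramoto oscillators in the rotating frame, with independent uniform initial phases, and the local order parameter of Ref. [1]:

$$
\dot\theta_i=\sum_jK_{ij}\sin(\theta_j-\theta_i),\qquad \rho_{ij}(t)=\mathbb E\cos(\theta_i(t)-\theta_j(t)).\tag{1}
$$

The nodes carry nested partitions into equal communities of sizes $n_k=N^{\alpha_k+o(1)}$, with $n_0=1$, $n_L=N$ and $0=\alpha_0<\dots<\alpha_L=1$. Level $k$ has $q_k=N/n_k$ communities. Let $P_k$ average a vector over each of them, and put $Q_k=P_k-P_{k+1}$, with $P_{L+1}=0$. The coupling is

$$
K=K_0+E,\qquad K_0=\sum_{k=1}^Lw_kP_k,\qquad w_k>0,\quad\sum_kw_k=1.\tag{2}
$$

The $\alpha_k$ and $w_k$ are fixed as $N\to\infty$. The disorder $E$ is any real symmetric matrix such that, for a fixed $\delta>0$,

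$$
\|E\|_{\infty\to\infty}\le4,\qquad \eta:=\sqrt{q_1}\,\|E\|_{2\to2}\le N^{-\delta}.\tag{3}
$$

This covers a version of the benchmark of Ref. [1] with any number of levels. Link each pair independently with probability $d\,(K_0)_{ij}$, and let $K$ be the adjacency matrix divided by $d$. If $q_1N^{3\delta}\le d\le n_1$, then Eq. (3) holds with probability tending to one, by the Chernoff and matrix Bernstein bounds [11]. Asymptotically, a fraction $f_k=w_1+\dots+w_k$ of the links stays inside level-$k$ communities. We put $f_0=0$.

Write $\Lambda=\ln N$ and $t=\tau\Lambda$. Assume that no three of the points $(\alpha_k,f_k)$ are collinear, and define

$$
G(\tau)=\max_{0\le k\le L}(\tau f_k-\alpha_k),\qquad \ell(\tau)=\text{the maximizing level}.\tag{4}
$$

As $\tau$ grows, $\ell(\tau)$ runs through the vertices $0=\ell_0<\ell_1<\dots$ of the upper concave hull of the points, and ends at $L$. It jumps at the inverse slopes

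$$
\tau_j=\frac{\alpha_{\ell_j}-\alpha_{\ell_{j-1}}}{f_{\ell_j}-f_{\ell_{j-1}}}.
$$

Let $z_i=e^{i\theta_i}$, $\phi_k=\arg P_kz(0)$ and $\|x\|_p=(N^{-1}\sum_i|x_i|^p)^{1/p}$. We say that the *hull law* holds at $\tau$ if

$$
\big\|z(\tau\Lambda)-e^{i\phi_{\ell(\tau)}}\big\|_2\to0\quad\text{in probability}.\tag{5}
$$

In words, almost every oscillator has the phase of the initial centroid of its level-$\ell(\tau)$ community.

These centroid phases are independent and uniform. Hence, among the pairs whose smallest common community has level $k$, all but a vanishing fraction have $\rho_{ij}\to1$ if $k\le\ell(\tau)$, and $\rho_{ij}\to0$ otherwise. For $E=0$ symmetry extends this to every pair. The dynamic connectivity matrix of Ref. [1] then has exactly $q_{\ell(\tau)}$ components, for any fixed threshold in $(0,1)$.

We call level $k$ *hidden up to* $\tau$ if $\sup_{t\le\tau\Lambda}\|Q_kz(t)\|_2\to0$ in probability. Since $\mathbb E\|Q_kz\|_2^2$ is the mean of $\rho_{ij}$ inside level $k$ minus its mean inside level $k+1$, a hidden level shows no contrast even during the transitions.

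**Theorem 1.** *There is $\tau^+>\tau_1$ such that the hull law holds for all $\tau<\tau^+$ with $\tau\ne\tau_1$, and the levels $0<k<\ell_1$ are hidden up to every such $\tau$. If $\ell_1=L$, one can take $\tau^+=\infty$.*

For the later edges we give each level a clock, $\sigma_k=(\alpha_k-\alpha_{k-1})/w_k$.

**Theorem 2.** *Suppose that the clocks lie in $[\delta,1/\delta]$ and differ pairwise by at least $\delta$, and that $w_{k+1}\le\kappa w_k$ for all $k$. If $\kappa\le\kappa_0(\delta,L)$, then the hull law holds at every $\tau$ other than the $\tau_j$, and every level that is not a vertex is hidden up to every $\tau$. A level $0<k<L$ is a vertex if and only if $\sigma_{k+1}>\max(\sigma_1,\dots,\sigma_k)$.*

For $L=2$, the planted partition with $q$ communities, Theorem 1 gives the resolution limit

$$
w_2=\frac{\ln q}{\ln N}.\tag{6}
$$

Below it the communities synchronize separately, at time $\ln n_1/(1-w_2)$. Above it the whole network synchronizes at time $\ln N$ and the communities stay hidden, although the graph itself determines them easily.

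The hull also has a spectral meaning. The Laplacian $I-K_0$ has the eigenvalues $\lambda_k=1-f_k$, with multiplicities $q_k(1+o(1))$. Thus $\ell(\tau)$ labels the largest term of the heat trace $\mathrm{Tr}\,e^{-t(I-K_0)}$. The merging time of consecutive vertices $\ell<\ell'$ is not $1/\lambda_\ell$ but, to leading order,

$$
\frac{\ln(q_\ell/q_{\ell'})}{\lambda_\ell-\lambda_{\ell'}}.\tag{7}
$$

In Theorem 2 every level has a gap $\lambda_{k-1}/\lambda_k\ge1/\kappa$. Yet the ordering of the clocks can hide any chosen set of intermediate levels, so large gaps do not guarantee plateaus.

The heat trace has been used to define network scales through diffusion [12,13], and a similar hull selects the levels of the generalized random energy model [14]. Amplification of initial fluctuations followed by saturation is the classical mechanism of escape from an unstable state [15,16]. We also use the Möbius structure of mean-field oscillators [17–19]. What is new here is the selection of levels by the dynamics (1), and its proof.

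We now turn to the derivation. Products and moduli of vectors are taken entrywise, and $\|x\|=\max_i|x_i|$. We write $x\prec y$ if, for each $\epsilon>0$, $x\le N^\epsilon y$ with probability $1-o(1)$. In Lemma 1 the exceptional probability is smaller than any power of $N$. All times are $O(\Lambda)$, and concentration bounds are made uniform in time by a union bound over a grid of mesh $N^{-C}$.

Equation (1) reads $\dot z=\frac12(Kz-z^2\overline{Kz})$. Put $\xi_m=Q_mz(0)$. Hoeffding's inequality gives $\|\xi_m\|\prec n_m^{-1/2}$ and $\|P_1z(0)^2\|\prec n_1^{-1/2}$.

The first lemma shows that the linearization about incoherence is valid until order first appears.

**Lemma 1.** *Let $T=\tau_1\Lambda$ and $A_k(t)=\max_{m\ge k}n_m^{-1/2}e^{f_mt/2}$. For $k\ge1$,*

$$
\|P_kz(t)\|\prec e^{C(t-T)_+}A_k(t).
$$

*For fixed $\epsilon>0$ and $t\le T-\epsilon\Lambda$,*

$$
\|P_1(z(t)-e^{tK_0/2}z(0))\|\prec(A_1+\eta)A_1 .
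$$

*Proof.* Let $|x|_k=\|P_k|x|^2\|^{1/2}$. These norms decrease with $k$, and for $j,k\ge1$

$$
|P_jx|_k\le|x|_{\max(j,k)},\qquad |Ex|_k\le\eta\|x\|_2\le\eta|x|_k.\tag{8}
$$

Put $\nu(t)=\eta+\sup_{s\le t}(\|Kz\|+\|P_1z^2\|)$. We claim that

$$
\nu(t)\prec\eta+n_1^{-1/2}+\sup_{s\le t}\|P_1z(s)\|.\tag{9}
$$

Split $Kz(s)=K_0z(s)+Ez(0)+E(z(s)-z(0))$. The rows of $E$ have Euclidean norm at most $\eta$, so $\|Ez(0)\|\prec\eta$. By Riesz–Thorin interpolation and $|\dot z|\le|Kz|$, the last term has $p$-norm at most $4\eta^{2/p}t\sup_{s\le t}\|Kz\|_p$. For fixed $p$ it can be absorbed in the left side. Since $\|x\|\le N^{1/p}\|x\|_p$ and $p$ is arbitrary, this bounds $\|Kz\|$. Integrating $\dot z$ then bounds $P_1z^2$.

Let $Y(t)$ be the derivative of $z(t)$ with respect to the initial phases, along a Euclidean unit vector. Then $|Y(0)|_k\le n_k^{-1/2}$, and $\dot Y=\frac12K_0Y+\Phi$ with

$$
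\Phi=-\tfrac12z^2K_0\bar Y+\tfrac12(EY-z^2E\bar Y)-z\,\overline{Kz}\,Y.
$$

The vector $K_0\bar Y$ is constant on level-1 communities. Therefore

$$
|P_1\Phi|_k\le C\nu|Y|_k,\qquad |\dot Y|_k\le|P_1Y|_k+C\nu|Y|_k .
$$

Duhamel's formula gives

$$
P_1Y(t)=\sum_{j\ge1}Q_j\Big[e^{f_jt/2}Y(0)+\int_0^te^{f_j(t-s)/2}\Phi(s)\,ds\Big].\tag{10}
$$

Let $\Xi=\max_{k\ge1}\sup_{s\le t}|Y(s)|_k/A_k(s)$. Using Eq. (8) and $e^{f_j(t-s)/2}A_{\max(j,k)}(s)\le A_k(t)$, we obtain $|P_1Y|_k\le C(1+\nu t\,\Xi)A_k$. Integrating the bound on $\dot Y$ gives $\Xi\le C(1+\nu(1+t)\Xi)$. Hence $|Y|_k\le CA_k$ as long as $\nu\le N^{-c}$. At all times we also have $|\dot Y|_k\le C|Y|_k$.

Each entry $F$ of the vectors in the lemma is multiplied by $e^{i\varphi}$ when all initial phases are shifted by $\varphi$. Hence $\mathbb EF=0$. The Maurey–Pisier inequality [20] gives $\mathbb E|F|^p\le C_p\mathbb E|\nabla F|^p$ for $p\ge2$, independently of the dimension. It applies because a uniform angle is a Lipschitz function of a Gaussian variable. Since $|\nabla F|\le N^C$ always, any bound $|\nabla F|\prec\Psi$ implies $|F|\prec\Psi$.

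Suppose that $\|P_1z\|\prec A_1$ up to a time $s\le T-\epsilon\Lambda$, as is true for $s=0$. Because $\tau_1=\min_{m\ge1}\alpha_m/f_m$, we have $A_1(s)\le N^{-c\epsilon}$. Equation (9) and the bounds on $Y$ then give $\|P_kz(t)\|\prec e^{C(t-s)}A_k(s)$ for $t\ge s$. So $\nu$ stays polynomially small for a further time $c'\epsilon\Lambda$, and the sharp bound extends over that time. Finitely many steps reach $T-\epsilon\Lambda$. Since $\epsilon$ is arbitrary, the first claim follows. The second follows in the same way, because the integral terms in Eq. (10) are at most $C\nu tA_1$. ∎

To pass through a transition we need a closed equation. Given a level $\ell$, separate the force of the higher levels from the rest:

$$
\dot\theta=\mathrm{Im}(h\bar z)+e,\qquad h=\sum_{k>\ell}w_kP_kz,\qquad X=P_{\ell+1}z.\tag{11}
$$

Fix a starting time $S$. Let $D$ bound the discrepancy of the phases at time $S$ in every level-$(\ell+1)$ community, that is, the largest difference between the empirical and uniform measures of an arc. Let $e_*$ bound $\|P_{\ell+1}|e|\|$ from time $S$ on. For $\ell=0$ we take $S=0$, $D\prec n_1^{-1/2}$ and $e_*=\eta$.

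**Lemma 2.** *For $t\ge S$,*

$$
\dot X=\tfrac12(h-\bar hX^2)+R,\qquad \|R\|\le C\big(D+(1+t)e_*\big)\exp\int_S^t\|h\|.\tag{12}
$$

*Proof.* Averaging Eq. (11) gives $R=\frac12\bar h(X^2-P_{\ell+1}z^2)+P_{\ell+1}(ize)$. Let $\tilde z$ start from $z(S)$ and move in the same field $h$, without $e$. By Gronwall's inequality, the mean of $|z-\tilde z|$ over a community is at most $te_*\exp\int\|h\|$.

Within a community, $\tilde z$ is the image of $z(S)$ under one Möbius map of the disc [19]. This map sends the uniform measure to a measure with first two moments $m$ and $m^2$, where $m$ is the image of the origin. It also preserves the discrepancy between two measures. Integrating by parts on the circle, the means of $\tilde z$ and $\tilde z^2$ are $m+O(D)$ and $m^2+O(D)$. ∎

We compare $X$ with solutions of $\dot\zeta=\frac12(h'-\bar h'\zeta^2)$ in the unit disc. Suppose that $\|h'\|\le\Gamma\|\zeta\|$ and $\|h-h'\|\le\Gamma\|X-\zeta\|+h_*$. Subtracting the two equations, with $x_*=\max(\|X\|,\|\zeta\|)$, gives

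$$
\frac{d}{dt}\|X-\zeta\|\le\frac\Gamma2(1+3x_*^2)\|X-\zeta\|+h_*+\|R\|.\tag{13}
$$

The last lemma shows that a synchronized community stays synchronized.

**Lemma 3.** *On a community of level $\ell\ge1$, let $V=1-|P_\ell z|^2$ and $W=1-f_\ell$. The mean of $|e|$ over the community is at most $\sqrt V+\eta$, and for $t\ge S$*

$$
V(t)\le w_\ell^{-1}e^{W^2t/w_\ell}\big(V(S)+\eta^2t\big).
$$

*Proof.* Brackets denote means over the community. Put

$$
\mathcal E=\sum_{k=1}^\ell w_k\langle|z-P_kz|^2\rangle,\qquad F=\sum_{k=1}^\ell w_k\,\mathrm{Im}(\bar zP_kz).
$$

Then $w_\ell V\le\mathcal E\le V$, $\langle F\rangle=0$ and $\langle F^2\rangle\le V$. The first claim follows from $e=F+\mathrm{Im}(\bar zEz)$.

Next, $\dot{\mathcal E}=-2\langle F\dot\theta\rangle$, and in this expression a constant may be subtracted from $\dot\theta$. Since $h$ is constant on the community,

$$
\dot{\mathcal E}=-2\langle F^2\rangle-2\langle FJ\rangle,\qquad J=\mathrm{Im}\big(h\,\overline{(z-P_\ell z)}+\bar zEz\big).
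$$

Thus $\dot{\mathcal E}\le\frac12\langle J^2\rangle\le W^2\mathcal E/w_\ell+\eta^2$, and Gronwall's inequality applies. ∎

Consider now an edge of the hull from $\ell$ to $\ell'$, with transition time $T=\tau'\Lambda$. Put $\gamma=f_{\ell'}-f_\ell$ and $y=\sqrt{n_{\ell'}}\,P_{\ell'}z(0)$. For any $a(t)\propto e^{\gamma t/2}$, the function

$$
\zeta^0=\frac{a\,y}{\sqrt{1+a^2|y|^2}}\tag{14}
$$

solves the comparison equation with $h'=\gamma\zeta^0$.

The values of $y$ on different communities are independent and isotropic, with $\mathbb E|y|^2=1$ and $\|y\|\prec1$. Their density is bounded uniformly in $N$. Indeed, their characteristic function is $J_0(|\omega|/\sqrt n)^n$ with $n=n_{\ell'}$, and $|J_0(x)|\le(1+cx^2)^{-1/4}$. Consequently

$$
B:=\max(|y|,1/|y|)\quad\text{satisfies}\quad\mathbb EB^{3/2}\le C.\tag{15}
$$

*Proof of Theorem 1.* Take $\ell=0$, $\ell'=\ell_1$ and $a=n_{\ell'}^{-1/2}e^{\gamma t/2}$. For $\tau<\tau_1$, Lemma 1 gives $\|\dot z\|_2\le N^{-c}$, which proves Eq. (5).

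At $\tau_1$ only the levels $0$ and $\ell'$ attain the maximum in Eq. (4). We can therefore choose $\beta>0$ so small that, for $|t-T|\le\beta\Lambda$,

$$
n_m^{-1/2}e^{f_mt/2}\le N^{-c}a\quad(m\ne0,\ell'),\qquad n_1^{-1/2}+\eta\le N^{-c}a .
$$

At $S'=T-\beta\Lambda$, Lemma 1 gives $\|X-\zeta^0\|\le N^{-c}a$, with a smaller $c$.

Apply Eq. (13) on $[S',T+\epsilon\Lambda]$, with $\Gamma=\gamma$ and $h_*=\|\sum_{m>\ell'}w_mP_mz\|$. By Lemma 1, $h_*\le N^{-c+C\epsilon}a$, and both $\int x_*^2$ and $\int\|h\|$ are at most $2\epsilon\Lambda$. With Eq. (12) and a small $\epsilon$, we get $\|X-\zeta^0\|\le N^{-c/2}$ throughout the interval.

Since $\zeta^0$ is constant on level-$\ell'$ communities, the lower levels are hidden. For $\tau>\tau_1$, Eq. (15) makes $\|\zeta^0-e^{i\phi_{\ell'}}\|_1$ polynomially small. Equation (5) then follows from

$$
\|z-e^{i\phi_{\ell'}}\|_2^2\le2\|X-e^{i\phi_{\ell'}}\|_1.\tag{16}
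$$

If $\ell'=L$, Lemma 3 keeps $V$ and $\|\dot z\|_1$ polynomially small at all later times $O(\Lambda)$. ∎

The later edges require more. The higher levels have been growing since $t=0$, and their small amplitudes must be followed through each transition.

*Proof of Theorem 2.* Constants in exponents now depend only on $\delta$ and $L$. We choose $\beta$ small, and then $\kappa$ much smaller. Every estimate holds with probability $1-o(1)$.

*(i) The hull.* Level $m>\ell$ overtakes level $\ell$ when $\tau$ equals the mean of $\sigma_{\ell+1},\dots,\sigma_m$ weighted by the $w_k$. Adding a clock lowers this mean if the clock is below $\sigma_{\ell+1}$, and raises it otherwise. All subsequent changes together are smaller by a factor $O(\kappa)$.

So if $\ell$ is a vertex, the next vertex $\ell'$ is the last index before the first later clock that exceeds $\sigma_{\ell+1}$, and $\tau'=\sigma_{\ell+1}+O(\kappa)$. This proves the last assertion of the theorem.

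Put $v=w_{\ell+1}$, $w=w_{\ell'+1}$ and $W=1-f_{\ell'}$, so that $v\le\gamma\le2v$ and $w\le W\le2w$. Define the predicted amplitudes

$$
a_m(t)=N^{(\tau f_m-\alpha_m-G(\tau))/2}.
$$

While $\ell(\tau)=\ell$, they satisfy $\log_Na_m^2=\sum_{\ell<k\le m}w_k(\tau-\sigma_k)$ for $m>\ell$. In particular they agree with one another within factors $N^{O(\kappa v)}$. If $\ell'<L$, let

$$
\mu_{\ell'}=a_{\ell'+1}(T)=N^{-w(\sigma_{\ell'+1}-\tau')/2},\qquad N^{-w/(2\delta)}\le\mu_{\ell'}\le N^{-\delta w/4}.
$$

We proceed by induction over the edges. For a vertex $0<\ell<L$, the hypothesis is the following. At a time $S$, which follows the transition to $\ell$ by $O(\kappa\Lambda)$, Eq. (5) holds and

$$
\Big\|X(S)-\sum_{m>\ell}u_m\xi_m\Big\|\le N^{-\delta v/20}\mu_\ell,\qquad e_*\le N^{-\delta v/20}\mu_\ell,\qquad D\le N^{-\delta v/20}.\tag{17}
$$

Here the $u_m>0$ are deterministic, with $u_mn_m^{-1/2}=N^{o(1)}a_m(S)$, and $e_*$ is valid up to time $2\Lambda/\delta$.

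*(ii) The plateau.* Let $S'=T-\beta\Lambda$ and $u_m(t)=u_me^{(f_m-f_\ell)(t-S)/2}$. Averaging Eq. (11) gives

$$
\dot X=\tfrac12\sum_{m>\ell}(f_m-f_\ell)Q_mX+O\big(\|X\|\,\|P_{\ell+1}z^2\|+e_*\big).
$$

As long as $\|X\|\le N^{-\beta v/3}$, we have

$$
\|P_{\ell+1}z^2\|\le CD+2\int_S^t(\|h\|+e_*)\le N^{-\beta v/4}.
$$

Apply Gronwall's inequality with the largest rate, $(1-f_\ell)/2$. This loses only a factor $N^{O(\kappa v)}$ against the rate of any level $m>\ell$. Hence

$$
\Big\|X-\sum_{m>\ell}u_m(t)\xi_m\Big\|\le N^{-\beta v/5}a_{\ell'}(t).\tag{18}
$$

Since $a_{\ell'}(S')=N^{-\beta\gamma/2}$, the assumed bound on $X$ persists up to $S'$. For $\ell=0$, Eq. (18) at $S'$ follows instead from Lemma 1, with $u_m(t)=e^{f_mt/2}$. In that case too, $D$ and $e_*$ are at most $N^{-\delta v/20}$.

Define $\zeta^0$ by Eq. (14) with $a=u_{\ell'}(t)n_{\ell'}^{-1/2}$. Put $r=|\zeta^0|$ and $g=a/\sqrt{1+a^2}$. Let $\zeta$ solve

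$$
\dot\zeta=\tfrac\gamma2\zeta(1-|\zeta|^2)+\tfrac12(H-\bar H\zeta^2),\qquad H=\sum_{m>\ell'}w_mP_m\zeta,\tag{19}
$$

starting from

$$
\zeta(S')=\zeta^0(S')+U_0,\qquad U_0=\sum_{m>\ell'}\big(u_m(S')-u_{\ell'}(S')\big)\xi_m.
$$

For $\ell<m<\ell'$ we have $a_m(S')\le N^{-cw_{\ell'}}a_{\ell'}(S')$. Equation (18) therefore gives

$$
\|X(S')-\zeta(S')\|\le N^{-c\beta w_{\ell'}}a(S').\tag{20}
$$

*(iii) Transmission through the transition.* Assume that $\ell'<L$. We study Eq. (19) up to $S''=T+C_1W\Lambda/\gamma$, with $C_1$ a large constant. On this interval $a_m/a_{\ell'}=N^{O(\beta w)}\mu_{\ell'}$ for all $m>\ell'$.

Put $\mu=N^{C_2\beta w}\mu_{\ell'}$, with $C_2$ a large constant, so that $\|U_0\|\le\mu g(S')$. Assume for the moment that $\|H\|\le\mu g$. Then $\frac d{dt}|\zeta|\le\frac\gamma2|\zeta|+\mu g$ and $|\zeta|\le1$ give $\|\zeta\|\prec g$.

Let $U=\zeta-\zeta^0$. The linearization about $\zeta^0$ has tangential propagator $r_t/r_s$. Its radial propagator is smaller by the factor $(1-r_t^2)/(1-r_s^2)$. With $\phi=\phi_{\ell'}$, the linear response is therefore

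$$
\begin{aligned}
U^{\rm lin}(t)={}&\frac{r_t}{r_{S'}}\big[(1-\chi_t)U_0-\chi_te^{2i\phi}\bar U_0\big]\\
&+\int_{S'}^t\frac{r_t}{4r_s}\big[(2-r_t^2+r_s^2)H(s)-(r_t^2+r_s^2)e^{2i\phi}\bar H(s)\big]ds,
\end{aligned}\tag{21}
$$

where $\chi_t=(r_t^2-r_{S'}^2)/(2-2r_{S'}^2)\in[0,\frac12]$. The ratio $r/g$ always lies between $|y|$ and $1$. So $r_t/r_s$ is within a factor $B$ of $g_t/g_s$.

Call a level-$\ell'$ community *good* if $\mu B\Lambda^3\le1$. While $x=|U|/r\le1$, the terms of Eq. (19) omitted from Eq. (21) are at most $Cr(x^2+\mu x)$. Therefore

$$
x(t)\le\mu B(1+\Lambda)+C\int_{S'}^t(x^2+\mu x).
$$

On a good community this yields $x\le2\mu B\Lambda$, and then $|U-U^{\rm lin}|\le Cr\Lambda^3(\mu B)^2$. On the others we use $|U|\prec g$ and $|U^{\rm lin}|\prec g\mu B$. In both cases,

$$
|U|\prec g\mu B,\qquad |U-U^{\rm lin}|\prec g\,(\mu B)^{3/2}.\tag{22}
$$

Now average over the $b=n_{\ell'+1}/n_{\ell'}$ communities inside a parent of level $\ell'+1$, on which $H$ and $U_0$ are constant. There are three errors.

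- The mean of $\zeta^0$ is $\prec gb^{-1/2}$, by Hoeffding's inequality.
- The mean of $B^{3/2}$ is $\prec q_{\ell'+1}$ in all parents at once, by Eq. (15) and Markov's inequality.
- The kernels in Eq. (21) are independent across communities. Their means differ from their expectations by $\prec q_{\ell'+1}b^{-1/3}g_t/g_s$.

The third bound follows from Eq. (15) and the von Bahr–Esseen inequality [21], which gives $\mathbb E|\sum x_i|^{3/2}\le2\sum\mathbb E|x_i|^{3/2}$ for independent centered real variables. It is uniform in $s$ and $t$. Indeed, the kernels multiplied by $g_s/g_t$, and their derivatives $\partial_s$, $\partial_t$ and $\partial_s\partial_t$, are all $O(B)$, so taking suprema costs only a power of $\Lambda$.

The terms containing $e^{2i\phi}$ have zero expectation. For $Z=P_{\ell'+1}\zeta$ we obtain

$$
\frac{Z(t)}{g_t}=M_0(t)\frac{U_0}{g_{S'}}+\frac12\int_{S'}^tM(t,s)\frac{H(s)}{g_s}\,ds+\mathcal R(t),\tag{23}
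$$

where

$$
M(t,s)=\frac{g_s}{g_t}\,\mathbb E\Big[\frac{r_t}{r_s}\Big(1-\frac{r_t^2-r_s^2}2\Big)\Big],\qquad M_0(t)=\frac{g_{S'}}{g_t}\,\mathbb E\Big[\frac{r_t}{r_{S'}}(1-\chi_t)\Big].
$$

Both lie between two positive constants. Since $q_{\ell'+1}=N^{O(\kappa w)}$ and $b^{-1/2}=N^{-\tau'w/2+o(1)}\mu_{\ell'}$, with $\tau'\ge\delta$, the error satisfies

$$
\|\mathcal R\|\prec q_{\ell'+1}\big(b^{-1/2}+\mu b^{-1/3}+\mu^{3/2}\big)\le N^{-\delta w/9}\mu_{\ell'}.\tag{24}
$$

We have $H=\sum_{m>\ell'}(f_m-f_{\ell'})Q_mZ$. Gronwall's inequality in Eq. (23) costs a factor $e^{CW(S''-S')}=N^{O(\beta w)}$, with a constant independent of $C_2$. For $C_2$ large it gives $\|H\|\le\mu g/2$, which justifies our assumption. It also gives

$$
\Big\|Z(S'')-g_{S''}\sum_{m>\ell'}\tilde u_m(S'')\xi_m\Big\|\le N^{-\delta w/10}\mu_{\ell'}.\tag{25}
$$

Here $\tilde u_m$ is the deterministic solution of

$$
\tilde u_m(t)=M_0(t)\tilde u_m^0+\frac{f_m-f_{\ell'}}2\int_{S'}^tM(t,s)\tilde u_m(s)\,ds,
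$$

and $\tilde u_m^0=(u_m(S')-u_{\ell'}(S'))/g_{S'}$. This equals $(1-o(1))u_m(S')/g_{S'}$, because $u_m/u_{\ell'}$ grows as a positive power of $N$.

To evaluate $\tilde u_m$, cut the time interval at $T\pm\epsilon\Lambda$. If $s$ and $t$ both lie in the first piece, then $r/g\to|y|$ and $r\to0$. If both lie in the last, then $r/g\to1$ and $r\to1$. By the uniform integrability in Eq. (15), $M=1+o(1)$ in both cases. Comparison with constant coefficients gives growth at the rate $(f_m-f_{\ell'})/2+o(1)$ on these two pieces.

The middle piece contributes at most a factor $N^{C\epsilon}$. Since $M$ is bounded below, the integral accumulated on one piece is passed to the later ones up to a constant factor. Letting $\epsilon\to0$, we find

$$
\tilde u_m(S'')=N^{o(1)}\tilde u_m^0\,e^{(f_m-f_{\ell'})(S''-S')/2}=N^{o(1)}n_m^{1/2}a_m(S'').\tag{26}
$$

These are the amplitudes required for the next edge.

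*(iv) Return to the network.* Apply Eq. (13) with $h'=\gamma\zeta+H$, $\Gamma=\gamma+W$ and $h_*=0$. As long as $\|X-\zeta\|\le g$, we have $x_*\prec g$. Hence $\Gamma\int x_*^2$ and $\int\|h\|$ are $O(w\Lambda)$. The factors $e^{W(t-S')}$ and $a/g$ are $N^{O(w)}$.

By Eqs. (12) and (17), $\|R\|\le N^{-\delta v/20+O(w)}$, while $a(S')\ge N^{-\beta v-o(1)}$. Together with Eq. (20) and $w\le\kappa w_{\ell'}$, this gives

$$
\|X-\zeta\|\le N^{-c\beta w_{\ell'}+O(w)}g\le\mu_{\ell'}^5\,g\qquad\text{on }[S',S''].\tag{27}
$$

Equations (25)–(27) prove the first bound of Eq. (17) for $\ell'$.

On a good community $|y|\ge\mu_{\ell'}$ and $|U|=o(r)$. So $|\zeta|\ge0.8$ from a time $T+O(W\Lambda/\gamma)$ on, and thereafter

$$
\frac d{dt}\ln(1-|\zeta|^2)=-\gamma|\zeta|^2-\mathrm{Re}(\bar H\zeta)\le-\frac\gamma2 .
$$

For $C_1$ large, both $1-|\zeta|^2$ and $1-r^2$ are at most $\mu_{\ell'}^5$ at $S''$.

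Now apply Lemma 3 at level $\ell'$. Since $W^2/w_{\ell'}\le4\kappa w$ and $\eta\le\mu_{\ell'}^3$, it gives $V\le\mu_{\ell'}^4$ up to time $2\Lambda/\delta$. The mean of the new force $|e|$ over a good community is therefore at most $2\mu_{\ell'}^2$. The other communities have $|e|\le5$, and form a fraction $\prec q_{\ell'+1}\mu^{3/2}$ of each parent. This proves the second bound of Eq. (17).

By Eqs. (22) and (27), the mean of $|z-e^{i\phi_{\ell'}}|$ over each parent at $S''$ is $\prec q_{\ell'+1}\mu\le N^{-\delta w/5}$. The independent phases $\phi_{\ell'}$ have discrepancy $\prec b^{-1/2}$. Moving points by a mean distance $x$ changes this bound by $O(\sqrt x)$. This proves the third bound, and the induction is complete.

On the last edge, $\ell'=L$, we have $\zeta=\zeta^0$. The argument for Eq. (27) applies up to $T+\epsilon\Lambda$, with $O(\epsilon)$ in place of $O(w)$. Lemma 3 then preserves the synchronized state, as in Theorem 1.

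*(v) Conclusion.* From $S$ to $T-\epsilon\Lambda$, the speed $\|\dot z\|_1\le\|h\|+e_*$ is polynomially small, so Eq. (5) persists. From $T+\epsilon\Lambda$ to $S''$, it follows from Eqs. (16), (22) and (27).

Finally, let $\ell<k<\ell'$. Before $S'$, the bounds above make $P_kz$ polynomially small. On $[S',S'']$, Eq. (27) applies and $Q_k\zeta=0$. After $S''$, $\|Q_kz\|_2^2$ is at most the mean of $V$ over the level-$\ell'$ communities, which tends to zero. Thus level $k$ is hidden. ∎

In summary, the route to synchronization from random phases follows the concave hull of the hierarchy. The Laplacian spectrum enters through its multiplicities as well as its gaps, by Eq. (7), and the method has the resolution limit (6). The results are asymptotic and require degrees that grow as a power of $N$, so they do not cover bounded-degree graphs. Beyond the first edge, our proof also needs the steepness condition of Theorem 2. We expect the hull law to hold without it, but have not proved this.

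---

[1] A. Arenas, A. Díaz-Guilera and C. J. Pérez-Vicente, Phys. Rev. Lett. **96**, 114102 (2006).

[2] S. Sinha and S. Poria, arXiv:1110.2906.

[3] T. Timofeyev and A. Patania, arXiv:2503.18978.

[4] T. J. Nguyên, D. Lee and B. J. Stolz, arXiv:2503.17546.

[5] P. S. Skardal and J. G. Restrepo, arXiv:1111.0921.

[6] D. Garlaschelli, F. den Hollander, J. M. Meylahn and B. Zeegers, arXiv:1703.02535.

[7] P. Abdalla, A. S. Bandeira, M. Kassabov, V. Souza, S. H. Strogatz and A. Townsend, arXiv:2210.12788.

[8] V. Jain, C. Mizgerd and M. Sawhney, arXiv:2501.12205.

[9] S. V. Nagpal, G. G. Nair, S. H. Strogatz and F. Parise, arXiv:2403.13998.

[10] S. Delattre, G. Giacomin and E. Luçon, arXiv:1607.05224.

[11] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[12] M. De Domenico and J. Biamonte, Phys. Rev. X **6**, 041062 (2016).

[13] P. Villegas *et al.*, arXiv:2202.06669; arXiv:2301.04514.

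[14] B. Derrida and E. Gardner, J. Phys. C **19**, 2253 (1986).

[15] M. Suzuki, Adv. Chem. Phys. **46**, 195 (1981).

[16] A. De Masi, E. Orlandi, E. Presutti and L. Triolo, Nonlinearity **9**, 53 (1996).

[17] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994).

[18] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[19] S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Chaos **19**, 043104 (2009).

[20] G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics **1206** (Springer, 1986), p. 167.

[21] B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).
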